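\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lip}{lip}

\title{Unit slope equations do not characterize compact eikonal spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A metric space is called eikonal when all its slope eikonal equations with admissible data have continuous pointwise solutions. The main theorem of a recent preprint by Salas, Tapia-Garc\'ia and Venegas states that, in a compact space, it suffices to test the equations with right-hand side $1$ and boundary value $0$. This theorem is false, so it admits no proof, simpler or otherwise. We give an elementary counterexample in the Euclidean plane and locate the faulty step. We then show, by a short argument, that the statement becomes true if either its conclusion is restricted to locally constant right-hand sides or its hypothesis is extended to positive continuous ones. We also prove a purely metric characterization of compact eikonal spaces.
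\end{abstract}

\section{Introduction}\label{sec:intro}

The eikonal equation $|Du|=\ell$ is a model case for the viscosity theory of Hamilton--Jacobi equations \cite{CL}. Notions of viscosity solution on metric spaces are due to Ambrosio and Feng \cite{AF}, to Gangbo and \'Swi\k{e}ch \cite{GS}, and to Giga, Hamamuki and Nakayasu \cite{GHN}. Liu, Shanmugalingam and Zhou \cite{LSZ} proved that on complete length spaces these agree with a pointwise notion, which extends the Monge solutions of Newcomb and Su \cite{NS}. It replaces $|Du|$ by the \emph{local slope} of \cite{DMT},
\[
s[u](x):=\limsup_{y\to x}\frac{\max\{u(x)-u(y),0\}}{d(x,y)},
\]
taken to be $0$ at isolated points. The resulting \emph{slope eikonal equation} on an open subset $\Omega$ of a metric space $(X,d)$ is
\begin{equation}\label{eq:E}
s[u]=\ell\ \text{ in }\Omega,\qquad u=g\ \text{ on }\partial\Omega .
\end{equation}
Throughout, a \emph{solution} is a continuous function that satisfies the equation at every point.

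Outside length spaces, solutions need not exist. Salas, Tapia-Garc\'ia and Venegas \cite{STV} asked in which compact spaces they always do. Their main theorem \cite[Theorem~1.3]{STV} asserts that the following condition, which they call the \emph{$E_{1,0}$-property}, is sufficient: for each nonempty closed $K\subset X$, there is a solution of
\begin{equation}\label{eq:unit}
s[u]=1\ \text{ in }X\setminus K,\qquad u=0\ \text{ on }K.
\end{equation}
The purpose of this note is to refute that assertion and to prove correct versions of it.

\subsection{A planar counterexample}\label{sec:comb}

We write $d_I$ for the intrinsic distance, that is, the infimum of the lengths of curves joining two points. We use a classical theorem of Dini: a continuous function on $[0,T]$ whose lower right derivative is nonnegative (respectively, zero) on $(0,T)$ is nondecreasing (respectively, constant). Applied to $t\mapsto u(\gamma(t))+\int_0^t\ell(\gamma)$, it gives
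\begin{equation}\label{eq:dini}
u(\gamma(0))-u(\gamma(T))\le\int_0^T\ell(\gamma(t))\,dt
\end{equation}
whenever $u$ and $\ell$ are continuous, $\gamma$ is $1$-Lipschitz, and $s[u]\le\ell$ on $\gamma((0,T))$.

For $n\ge1$ put
\[
t_n=2^{-n},\qquad o=(0,0),\qquad p=(1,0),\qquad q_n=(t_n,0),\qquad y_n=(0,t_n^4),
\]
and give the Euclidean distance to the \emph{comb}
\[
X:=[o,p]\cup\bigcup_{n\ge1}[q_n,y_n]\subset\R^2 .
\]
The teeth $[q_n,y_n]$ are pairwise disjoint, meet the base $[o,p]$ only at $q_n$, and shrink to $o$. In particular, $X$ is compact.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=9]
\draw[thick] (0,0)--(1,0);
\draw[thick] (0.5,0)--(0,0.2);
\draw[thick] (0.25,0)--(0,0.075);
\draw[thick] (0.125,0)--(0,0.028);
\draw[thick] (0.0625,0)--(0,0.01);
\node[below left] at (0,0) {$o$};
\node[below] at (1,0) {$p$};
\node[below] at (0.5,0) {$q_1$};
\node[below] at (0.25,0) {$q_2$};
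\node[left] at (0,0.2) {$y_1$};
\node[left] at (0,0.075) {$y_2$};
\end{tikzpicture}
\caption{The comb, with heights exaggerated.}
\end{figure}

For $0<a<1$, let $z_a=(a,0)$, and let $X_a$ be the union of $[o,z_a]$ and the teeth with $t_n\le a$. The set $X_a$ is compact. The set $X_a\setminus\{z_a\}$ is open in $X$, because its complement is a finite union of closed segments.

\paragraph{Every equation \eqref{eq:unit} is solvable.}
Near a point $x\ne o$, the comb consists of at most three segments issuing from $x$, so $d_I(x,z)=|x-z|$ for $z$ close to $x$. Also, $d_I(o,\cdot)\le3a$ on the neighborhood $X_a$ of $o$. Hence $d_I$ is finite and continuous.

Let $K$ be nonempty and closed, and set $u=d_I(\cdot,K)$. This function is continuous and vanishes on $K$. Moving along a shortest path to $K$ shows that $s[u]\ge1$ outside $K$. For $x\ne o$ and $z$ close to $x$, we have $u(x)-u(z)\le d_I(x,z)=|x-z|$, so $s[u](x)\le1$. Finally, if $o\notin K$, choose $a$ with $X_a\cap K=\emptyset$. Every path from $X_a$ to $K$ passes through $z_a$, so $u=d_I(\cdot,z_a)+u(z_a)$ on $X_a$. Therefore
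\[
u(o)-u(z)\le|o-z_a|-|z-z_a|\le|o-z|\qquad\text{for all }z\in X_a,
\]
and $s[u](o)\le1$. Thus $u$ solves \eqref{eq:unit}.

\paragraph{An equation \eqref{eq:E} with no solution.}
Take
\[
\Omega=X\setminus\{p\},\qquad g(p)=0,\qquad \ell(a,b)=2-\sqrt b\in[7/4,2],
\]
and suppose that $u$ is a solution. Since $s[u]>0$ in $\Omega$, the function $u$ has no local minimum there. So its minimum over $X_a$ is attained at $z_a$. Near $z_a$, the only points of $X\setminus X_a$ are the $z_{a+h}$ with $h>0$, and the equation at $z_a$ becomes
\[
\liminf_{h\downarrow0}\frac{u(z_{a+h})-u(z_a)}{h}=-2\qquad(0<a<1).
\]
By Dini's theorem, $u(o)-u(q_n)=2t_n$.

The $n$th tooth has length $L_n\in[t_n,t_n+t_n^4]$, and the mean of $\ell$ over it is $2-\frac23t_n^2$. Hence \eqref{eq:dini} gives $u(y_n)-u(q_n)\le L_n(2-\frac23t_n^2)$. Subtracting,
\[
\frac{u(o)-u(y_n)}{|o-y_n|}\ \ge\ \frac{\frac23t_n^3-2t_n^4}{t_n^4}\ =\ \frac{2}{3t_n}-2\ \longrightarrow\ +\infty .
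\]
So $s[u](o)=+\infty$, whereas $\ell(o)=2$. This is a contradiction.

\subsection{Problem formulation and main contribution}

We keep the setting of \cite{STV}. Data $(\Omega,\ell,g)$ are \emph{admissible} if $\Omega\subsetneq X$ is nonempty and open, $\ell:\Omega\to\R$ and $g:\partial\Omega\to\R$ are bounded and continuous, $\inf\ell>0$, and
\begin{equation}\tag{CC}\label{CC}
|g(\gamma(T))-g(\gamma(0))|\le\int_0^T\ell(\gamma(t))\,dt
\end{equation}
for every $1$-Lipschitz curve $\gamma:[0,T]\to\overline\Omega$ with endpoints in $\partial\Omega$ and $\gamma((0,T))\subset\Omega$.

\begin{definition}[{\cite[Definition~1.2]{STV}}]
The space $(X,d)$ is \emph{eikonal} if \eqref{eq:E} has a solution for all admissible data.
\end{definition}

The data used on the comb are admissible, since $g=0$. We have therefore proved the following.

\begin{theorem}\label{thm:false}
There is a compact subset of the Euclidean plane that has the $E_{1,0}$-property and is not eikonal. Consequently, Theorem~1.3 and Corollary~1.4 of \cite{STV} are false, and Question~1 of \cite{STV} has a negative answer.
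\end{theorem}

The next theorem is the part of the original conclusion that we recover from the original hypothesis. The case $\ell\equiv1$ is \cite[Proposition~5.4]{STV}.

\begin{theorem}\label{thm:constant}
If a compact metric space has the $E_{1,0}$-property, then \eqref{eq:E} has a solution for all admissible data with $\ell$ locally constant.
\end{theorem}

The full conclusion needs a stronger hypothesis. Call a continuous function $w:X\to(0,+\infty)$ a \emph{weight}, and consider
\begin{equation}\label{eq:w}
s[u]=w\ \text{ in }X\setminus K,\qquad u=0\ \text{ on }K.
\end{equation}
The corresponding metric condition concerns paths that leave a point by a short jump and are almost geodesic at small scales.

\begin{definition}
A \emph{fan} at $x\in X$ is a sequence of maps $\gamma_n:\{0\}\cup[a_n,r]\to X$, where $0<a_n<r$ and $a_n\to0$, with the following two properties.
\begin{enumerate}
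\item $\gamma_n(0)=x$, and $\gamma_n$ is $1$-Lipschitz on $[a_n,r]$.
\item For each $\theta\in(0,1)$ there is $\tau>0$, independent of $n$, such that
\begin{equation}\label{eq:fan}
d_I(\gamma_n(t),\gamma_n(t'))\ge\theta|t-t'|\qquad\text{whenever }|t-t'|\le\tau .
\end{equation}
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:main}
For a compact metric space $(X,d)$, the following are equivalent.
\begin{enumerate}
\item[(a)] $X$ is eikonal.
\item[(b)] Equation \eqref{eq:w} has a solution for every weight $w$ and every nonempty closed set $K$.
\item[(c)] Equation \eqref{eq:w} has a solution for every weight $w$ and every singleton $K$.
\item[(d)] The distance $d_I$ is finite and continuous, and every fan at every $x\in X$ satisfies
\begin{equation}\label{eq:M}
\liminf_{n\to\infty}\frac{d(x,\gamma_n(a_n))}{a_n}\ge1 .
\end{equation}
\end{enumerate}
\end{theorem}

The implication (b)$\Rightarrow$(a) is the direct repair of \cite[Theorem~1.3]{STV}, and (c)$\Rightarrow$(a) is a weighted form of the reduction to singletons conjectured there. None of our proofs uses a result of \cite{STV}.

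\paragraph{Outline of the manuscript:}
Section~\ref{sec:pre} collects standard facts on weighted distances. Section~\ref{sec:rep} contains two lemmas, which already give Theorem~\ref{thm:constant} and (b)$\Rightarrow$(a). Section~\ref{sec:examples} identifies the error in \cite{STV} and illustrates condition (d). Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Section~\ref{sec:comparison} compares (d) with the $E_{1,0}$-property.

\section{Preliminaries}\label{sec:pre}

From now on, $X$ is compact. The \emph{optical distance} of a weight $w$ (see \cite{NS,LW}) is
\[
d_w(x,y):=\inf\int_0^Tw(\gamma(t))\,dt\in[0,+\infty],
\]
where the infimum runs over $T\ge0$ and $1$-Lipschitz curves $\gamma:[0,T]\to X$ from $x$ to $y$. Thus $d\le d_1=d_I$ and $(\min w)\,d_I\le d_w\le(\max w)\,d_I$. A curve that is $1$-Lipschitz for $d$ is also $1$-Lipschitz for $d_I$.

For the rest of this section, assume that $d_I$ is finite and continuous. Then every $d_w$ is a distance that induces the topology of $X$. Let $K$ be nonempty and closed, and let $u=d_w(\cdot,K)$. By the Arzel\`a--Ascoli theorem, each value of $u$ is attained by some curve $\gamma$, which we call \emph{optimal}. Its subcurves are optimal too, so
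\begin{equation}\label{eq:opt}
u(\gamma(t))-u(\gamma(t'))=\int_t^{t'}w(\gamma)\qquad(t\le t').
\end{equation}
Taking $t=0$ and $t'\downarrow0$, we obtain
\begin{equation}\label{eq:super}
s[d_w(\cdot,K)]\ge w\quad\text{in }X\setminus K.
\end{equation}
Optimal curves between points close to $x$ stay close to $x$, and therefore
\begin{equation}\label{eq:ratio}
d_w(y,z)/d_I(y,z)\to w(x)\qquad\text{as }y,z\to x,\ y\ne z .
\end{equation}

The remaining tools are needed only for (c)$\Rightarrow$(d). For a real function $f$ on $C\subset X$ and $x\in C$, the \emph{asymptotic Lipschitz constant} $\lip f(x)$ is the infimum, over neighborhoods $U$ of $x$, of the $d_I$-Lipschitz constant of $f$ on $C\cap U$. It is upper semicontinuous in $x$. By \eqref{eq:ratio}, the same quantity computed with $d_w$ is $\lip f(x)/w(x)$. This fact and integration along curves show that, for $f:X\to\R$,
\begin{equation}\label{eq:lip}
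f\text{ is $1$-Lipschitz for }d_w\quad\Longleftrightarrow\quad\lip f\le w\ \text{ on }X.
\end{equation}

\begin{theorem}[Di Marino, Gigli and Pratelli {\cite[Theorem~1.1]{DGP}}]\label{thm:ext}
Let $L'>L$. An $L$-Lipschitz real function on a subset $C$ of a metric space has an $L'$-Lipschitz extension to the whole space with the same asymptotic Lipschitz constant at every point of $C$.
\end{theorem}

\begin{theorem}[Kat\v{e}tov \cite{Ka}, Tong \cite{To}]\label{thm:ins}
Let $\alpha\le\beta$ be real functions on a metric space, with $\alpha$ upper semicontinuous and $\beta$ lower semicontinuous. Then some continuous function $w$ satisfies $\alpha\le w\le\beta$.
\end{theorem}

\section{Representation formula and comparison with spheres}\label{sec:rep}

The first lemma is a special case of \cite[Lemma~3.1]{STV}, which is deduced there from a theorem of Drusvyatskiy, Ioffe and Lewis \cite{DIL}. We prove it directly by discrete descent, in the spirit of \cite{DMT,DIL}.

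\begin{lemma}\label{lem:rep}
Let $w$ be a weight and let $K$ be nonempty and closed. If $u$ solves \eqref{eq:w}, then $u=d_w(\cdot,K)$. In particular, if \eqref{eq:unit} is solvable for all singletons $K$, then $d_I$ is finite and continuous.
\end{lemma}

\begin{proof}
A minimum point of $u$ has zero slope and so lies in $K$. Hence $u\ge0$. Applying \eqref{eq:dini} to curves stopped when they first reach $K$ gives $u\le d_w(\cdot,K)$.

For the converse, fix $x_0\notin K$ and $0<h<\frac12\min w$. Given $x_i\notin K$, let $B_i$ be the closed $d$-ball of radius $h$ about $x_i$, and put $m_i=\min_{B_i}w-h$. Let $x_{i+1}$ minimize $u+m_i\,d(x_i,\cdot)$ over $B_i$. Then
\[
m_i\,d(x_i,x_{i+1})\le u(x_i)-u(x_{i+1}).
\]
If $d(x_i,x_{i+1})<h$, then $x_{i+1}$ is a local minimizer in $X$. In that case $s[u](x_{i+1})\le m_i<w(x_{i+1})$, which forces $x_{i+1}\in K$. So every step that does not end in $K$ has length $h$ and lowers $u$ by at least $hm_i\ge\frac h2\min w$. The process therefore stops at some $x_N\in K$, and
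\begin{equation}\label{eq:sum}
h\sum_{i=0}^{N-2}m_i\le u(x_0).
\end{equation}
In particular, $Nh$ is bounded as $h\to0$.

The step functions $\gamma_h(t)=x_{\min\{\lfloor t/h\rfloor,N\}}$ satisfy $d(\gamma_h(t),\gamma_h(t'))\le|t-t'|+h$. The Arzel\`a--Ascoli diagonal argument gives a sequence $h\to0$ along which $Nh\to T$ and $\gamma_h$ converges uniformly to a $1$-Lipschitz curve $\gamma$. This curve has $\gamma(0)=x_0$ and $\gamma(T)\in K$. Since $m_i-w(x_i)\to0$ uniformly in $i$, the limit of \eqref{eq:sum} is $\int_0^Tw(\gamma)\le u(x_0)$. Thus $d_w(x_0,K)\le u(x_0)$.

Under the hypothesis of the last assertion, each function $d_I(\cdot,x)$ is a solution, hence finite and continuous. Joint continuity follows from the triangle inequality.
\end{proof}

For admissible data, the usual candidate solution is the value function \cite{GHN}. An \emph{exit curve} from $y\in\Omega$ is a $1$-Lipschitz curve $\gamma:[0,T]\to\overline\Omega$ with $\gamma(0)=y$, $\gamma([0,T))\subset\Omega$ and $\gamma(T)\in\partial\Omega$. Set $V=g$ on $\partial\Omega$ and
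\[
V(y):=\inf\Big\{\int_0^T\ell(\gamma)+g(\gamma(T)):\ \gamma\text{ is an exit curve from }y\Big\}\qquad(y\in\Omega).
\]
We bound the slope of $V$ by that of the distance to a small sphere. This is a variant of the comparison with the distance to a level set in \cite[Proposition~5.4]{STV}. Dynamic programming on spheres is also central to the work of Liu and Wiranata \cite{LW} on length spaces. The continuity of $V$ corresponds to \cite[Lemma~5.3]{STV}.

\begin{lemma}\label{lem:sphere}
Let $d_I$ be finite and continuous, and let $(\Omega,\ell,g)$ be admissible. Then $V$ is finite and continuous on $\overline\Omega$. Moreover, if $x\in\Omega$ and $w$ is a weight equal to $\ell$ near $x$, there is a nonempty closed set $\Sigma\not\ni x$ such that
\[
\ell(x)\le s[V](x)\le s[d_w(\cdot,\Sigma)](x).
\]
\end{lemma}

Such a weight always exists. Take $w=\chi\ell+1-\chi$, where $\chi:X\to[0,1]$ is continuous, supported in $\Omega$, and equal to $1$ near $x$.

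\begin{proof}
Let $y\in\Omega$ and let $z$ be a $d_I$-nearest point of $X\setminus\Omega$. A shortest curve from $y$ to $z$ is an exit curve. Joining its reverse to any exit curve from $y$ produces a curve to which \eqref{CC} applies. These two facts give the upper and the lower bound on $V(y)$ in
\[
|V(y)-g(z)|\le(\sup\ell)\,d_I(y,z).
\]
So $V$ is finite. If $y\to\bar z\in\partial\Omega$, then $d_I(y,z)\le d_I(y,\bar z)\to0$. Hence $z\to\bar z$ and $V(y)\to g(\bar z)$, so $V$ is continuous at $\bar z$.

Now fix $x$ and $w$. Choose $r>0$ so that $\{d_w(x,\cdot)\le3r\}$ lies in $\Omega$ and $w=\ell$ on it. Put
\[
B=\{d_w(x,\cdot)\le r\},\qquad\Sigma=\{d_w(x,\cdot)=r\}.
\]
An optimal curve between $y,z\in B$ stays in the ball of radius $3r$, so $|V(y)-V(z)|\le d_w(y,z)$. In particular, $V$ is continuous on the neighborhood $B$ of $x$.

Every exit curve from $B$ meets $\Sigma$, so $\Sigma\ne\emptyset$. Let $z_0$ minimize $V$ on $\Sigma$. Splitting exit curves at their first visit to $\Sigma$ gives the first inequality in
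\[
d_w(y,\Sigma)\ \le\ V(y)-V(z_0)\ \le\ d_w(y,z_0)\qquad(y\in B),
\]
and the second was just proved. Both bounds equal $r$ at $y=x$. Hence
\[
s[d_w(\cdot,z_0)](x)\le s[V](x)\le s[d_w(\cdot,\Sigma)](x),
\]
and the left-hand side is at least $\ell(x)$ by \eqref{eq:super}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
By Lemma~\ref{lem:rep}, $d_I$ is finite and continuous, and $s[d_I(\cdot,\Sigma)]=1$ outside $\Sigma$ for every nonempty closed $\Sigma$. For $x\in\Omega$, Lemma~\ref{lem:sphere} with the constant weight $w\equiv\ell(x)$ gives $s[V](x)=\ell(x)$.
\end{proof}

\section{Examples and counterexamples}\label{sec:examples}

The argument in \cite{STV} rests on Proposition~5.5 of that paper. It claims that the $E_{1,0}$-property passes from $X$ to $X\times[0,1]$, equipped with the distance $\rho=d+|\cdot|$. This is the step that fails.

\begin{example}
Let $X$ be the comb of Section~\ref{sec:comb}. In $X\times[0,1]$ we have $\rho_I=d_I+|\cdot|$. Consider the closed set
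\[
K=\{(o,0)\}\cup\{(y_n,t_n):n\ge1\}.
\]
By Lemma~\ref{lem:rep}, the only possible solution of \eqref{eq:unit} is $U=\rho_I(\cdot,K)$. Since $d_I(o,y_n)\ge2t_n$, we have $U(o,1)=1$, while $U(y_n,1)\le1-t_n$. These two points are at distance $t_n^4$, so $s[U](o,1)=+\infty$. Thus the product lacks the $E_{1,0}$-property.

To estimate the slope at $(\bar x,\bar t)$, the proof of \cite[Proposition~5.5]{STV} forms a set $S\subset X$ from the first components of nearest boundary points. It solves $s[W]=1$ in $X\setminus S$ and then uses $s[W](\bar x)=1$. However, $\bar x$ may belong to $S$. This happens here for $(\bar x,\bar t)=(o,1)$, whose $\rho_I$-nearest boundary point is $(o,0)$.\hfill$\Diamond$
\end{example}

Taking $t=0$ and $t'=a_n$ in \eqref{eq:fan} shows that every fan satisfies \eqref{eq:M} with $d_I$ in place of $d$. So \eqref{eq:M} holds at each point $x$ where $d_I(x,y)/d(x,y)\to1$ as $y\to x$. It can also hold at other points, as the next example shows.

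\begin{example}
The space of \cite[Example~4.2]{STV} is a union of polygonal arcs in $\ell^1$. They issue from the origin, are otherwise disjoint, and have lengths tending to $0$. The distance $d_I$ is finite and continuous, but $d_I(0,y)/d(0,y)$ is unbounded near $0$. In \cite{STV}, the eikonal property of this space is derived from the false theorem. We recover it from (d).

Only fans at the origin need checking. Take $\tau\le r$ as in \eqref{eq:fan} for $\theta=\frac12$. For large $n$, the curve $\gamma_n([a_n,\tau])$ avoids the origin. It therefore lies in a single arc, which has length at least $\tau/2$. There are finitely many such arcs, and on their union $d_I(0,\cdot)=d(0,\cdot)$ near the origin. Hence \eqref{eq:M} holds.\hfill$\Diamond$
\end{example}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The implication (b)$\Rightarrow$(c) is trivial. We first deduce (a)$\Leftrightarrow$(b) from Section~\ref{sec:rep}. Next, we obtain (d)$\Rightarrow$(b) by showing that optimal curves form fans. Finally, for (c)$\Rightarrow$(d), we turn a fan that violates \eqref{eq:M} into an unsolvable equation. As on the comb, this is done by slightly lowering the weight along the curves of the fan.

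\begin{proof}[Proof of (a)$\Leftrightarrow$(b)]
Assume (a), and let $K\ne X$ be nonempty and closed. The data $(X\setminus K,w,0)$ are admissible, and their solution, extended by zero, solves \eqref{eq:w}. The case $K=X$ is trivial.

Assume (b). By Lemma~\ref{lem:rep}, $d_I$ is finite and continuous, and $s[d_w(\cdot,\Sigma)]=w$ outside $\Sigma$ for all weights $w$ and nonempty closed sets $\Sigma$. Lemma~\ref{lem:sphere} then shows that $V$ solves \eqref{eq:E}.
\end{proof}

\begin{proof}[Proof of (d)$\Rightarrow$(b)]
The function $u=d_w(\cdot,K)$ is continuous and vanishes on $K$. Fix $x\notin K$ and rescale $w$ so that $w(x)=1$. By \eqref{eq:super} we have $s[u](x)\ge1$, and we must prove the reverse inequality.

Choose $y_n\to x$ with $a_n:=u(x)-u(y_n)>0$ and $a_n/d(x,y_n)\to s[u](x)$. Put $r=\frac12d_I(x,K)$. Dropping finitely many terms, we have $a_n<r<d_I(y_n,K)$. Set $\gamma_n(0)=x$. On $[a_n,r]$, let $\gamma_n$ follow an optimal curve from $y_n$ to $K$, started at time $a_n$.

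To check \eqref{eq:fan}, take $t<t'$ in the domain of $\gamma_n$. Let $B$ be the closed $d_I$-ball of radius $t'-t$ about $\gamma_n(t')$. If $\gamma_n(t)\notin B$, there is nothing to prove. Otherwise, $B$ contains a shortest curve from $\gamma_n(t)$ to $\gamma_n(t')$. It also contains $\gamma_n([\max\{t,a_n\},t'])$. By \eqref{eq:opt}, together with $u(x)-u(y_n)=a_nw(x)$ when $t=0$, we get
\begin{equation}\label{eq:mM}
(t'-t)\min_Bw\ \le\ u(\gamma_n(t))-u(\gamma_n(t'))\ \le\ d_I(\gamma_n(t),\gamma_n(t'))\max_Bw .
\end{equation}
By uniform continuity, $\min_Bw/\max_Bw\to1$ uniformly as $t'-t\to0$. So $(\gamma_n)$ is a fan at $x$, and \eqref{eq:M} gives $s[u](x)\le1$.
\end{proof}

\begin{proof}[Proof of (c)$\Rightarrow$(d)]
By Lemma~\ref{lem:rep}, $d_I$ is finite and continuous. Suppose that a fan at $x$ violates \eqref{eq:M}, and write $y_n=\gamma_n(a_n)$. Passing to a subsequence, we find $\kappa\in(0,1)$ such that
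\begin{equation}\label{eq:bad}
d(x,y_n)\le\kappa a_n\qquad\text{for all }n.
\end{equation}
In particular, $d(x,\gamma_n(t))\le t$ for all $t$ in the domain of $\gamma_n$.

After decreasing $r$ and dropping finitely many terms, \eqref{eq:fan} holds with $\theta=\frac12$ for all $t,t'$. The time function $h_n:\gamma_n(t)\mapsto t$ is then well defined and $2$-Lipschitz for $d_I$. Letting $\theta\to1$ in \eqref{eq:fan} gives $\lip h_n\le1$.

By the Arzel\`a--Ascoli theorem, we may also assume that $\gamma_n(t)\to\gamma(t)$ for every $t\in[0,r]$, where $\gamma$ is $1$-Lipschitz and $\gamma(0)=x$. The inequalities \eqref{eq:fan} pass to the limit. So $h:\gamma(t)\mapsto t$ is $2$-Lipschitz for $d_I$ on $C:=\gamma([0,r])$, and $\lip h\le1$. Let $p=\gamma(r)$, which differs from $x$.

Call a weight $w$ \emph{adapted} if $w\le1$ on $C$ and $d_w(x,p)\ge r$. Since $d_w(x,p)\le\int_0^rw(\gamma)$, an adapted weight satisfies $w=1$ on $C$ and $d_w(x,p)=r$.

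\medskip
\noindent\emph{Step 1: there is an adapted weight $w_0$.}

By Theorem~\ref{thm:ext}, $h$ extends to a function $H_0$ on $X$ that is $3$-Lipschitz for $d_I$ and has $\lip H_0\le1$ on $C$. Apply Theorem~\ref{thm:ins} with $\alpha=\max\{1,\lip H_0\}$, and with $\beta=1$ on $C$ and $\beta=3$ elsewhere. The resulting weight $w_0$ equals $1$ on $C$. By \eqref{eq:lip}, it satisfies $d_{w_0}(x,p)\ge H_0(p)-H_0(x)=r$.

\medskip
\noindent\emph{Step 2: if $w$ is adapted and $0<\eps\le\frac14$, then for every large $n$ there is an adapted weight $w'$ with}
\begin{equation}\label{eq:step}
(1-2\eps)w\le w'\le w,\qquad d_{w'}(y_n,p)\le r-(1-2\eps)a_n .
\end{equation}

Recall that $w(x)=1$ and $d(x,\gamma_n(t))\le t$. By \eqref{eq:fan} and \eqref{eq:ratio}, there is $\tau\in(0,r]$ such that, whenever $a_n<\tau$ and $t,t'\in I_n:=\{0\}\cup[a_n,\tau]$,
\begin{equation}\label{eq:near}
|w(\gamma_n(t))-1|\le\eps,\qquad d_w(\gamma_n(t),\gamma_n(t'))\ge(1-\eps/2)|t-t'| .
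\end{equation}
So on $\gamma_n(I_n)$, the function $(1-\eps)h_n$ has $d_w$-Lipschitz constant less than $1$. Theorem~\ref{thm:ext}, applied in $(X,d_w)$, gives a function $H$ that is $1$-Lipschitz for $d_w$ and satisfies
\[
H(\gamma_n(t))=(1-\eps)t,\qquad\lip H(\gamma_n(t))\le1-\eps\qquad(t\in I_n).
\]

Let $F=r-d_w(\cdot,p)$. Then $F(\gamma_n(\tau))\to F(\gamma(\tau))\ge\tau$. So for large $n$ there is a smallest $b\in[a_n,\tau]$ such that
\[
F(\gamma_n(b))\ge(1-\eps)b-\eps a_n .
\]
If $b=a_n$, then $w'=w$ satisfies \eqref{eq:step}.

Otherwise, $F\le H-\eps a_n$ on the compact set $A=\gamma_n([a_n,b])$. The function $f=\max\{F,H\}$ therefore equals $H$ near $A$, and it is $1$-Lipschitz for $d_w$. Thus $\lip f\le1-\eps$ on $A$ and $\lip f\le w$ on $X$. Put
\[
\alpha=\max\{\lip f,(1-2\eps)w\},\qquad
\beta=\begin{cases}1-\eps&\text{on }A,\\ w&\text{on }X\setminus A.\end{cases}
\]
By \eqref{eq:near}, we have $(1-2\eps)w\le1-\eps\le w$ on $A$. Hence $\alpha\le\beta\le w$ and $\beta$ is lower semicontinuous. Let $w'$ be a continuous function between $\alpha$ and $\beta$, given by Theorem~\ref{thm:ins}. By \eqref{eq:lip}, $d_{w'}(x,p)\ge f(p)-f(x)\ge r$, so $w'$ is adapted. Following $\gamma_n$ up to time $b$, and then a $d_w$-optimal curve to $p$, we find
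\[
d_{w'}(y_n,p)\le(1-\eps)(b-a_n)+r-F(\gamma_n(b))\le r-(1-2\eps)a_n .
\]

\medskip
\noindent\emph{Step 3: conclusion.}

Starting from $w_0$, apply Step~2 repeatedly with $\eps_k=4^{-k}$ and indices $n_1<n_2<\cdots$. This gives adapted weights $w_0\ge w_1\ge\cdots$. Since $\sum_k\eps_k<\infty$, they converge uniformly to a continuous function $w$ with
\[
w_k\prod_{j>k}(1-2\eps_j)\le w\le w_k\qquad\text{for all }k.
\]
The products are positive and tend to $1$, so $w$ is an adapted weight. Let $u=d_w(\cdot,p)$. By $w\le w_k$, \eqref{eq:step} and \eqref{eq:bad},
\[
u(x)-u(y_{n_k})\ \ge\ (1-2\eps_k)a_{n_k}\ \ge\ \frac{1-2\eps_k}{\kappa}\,d(x,y_{n_k}).
\]
The middle term is positive, so $y_{n_k}\ne x$. It follows that $s[u](x)\ge1/\kappa>1=w(x)$. By Lemma~\ref{lem:rep}, equation \eqref{eq:w} with $K=\{p\}$ has no solution, which contradicts (c).
\end{proof}

\section{Comparison with the unit slope condition}\label{sec:comparison}

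Fans also describe what the $E_{1,0}$-property detects. Call a fan \emph{exact} if \eqref{eq:fan} holds with $\theta=1$ and $\tau=r$. Then a compact space has the $E_{1,0}$-property if and only if $d_I$ is finite and continuous and every exact fan satisfies \eqref{eq:M}.

For sufficiency, repeat the proof of (d)$\Rightarrow$(b) with $w\equiv1$. By \eqref{eq:mM}, the fan built there is exact. For necessity, Lemma~\ref{lem:rep} gives the finiteness and continuity of $d_I$. Given an exact fan at $x$, the set $K=\{d_I(x,\cdot)\ge r\}$ contains every $\gamma_n(r)$, so
\[
d_I(x,K)-d_I(\gamma_n(a_n),K)\ge a_n .
\]
The same lemma gives $s[d_I(\cdot,K)](x)=1$, and \eqref{eq:M} follows.

The eikonal property is therefore the version of the $E_{1,0}$-property that tolerates a vanishing relative error in \eqref{eq:fan}. The comb shows that the two differ.

\paragraph{Open questions:}
Theorem~\ref{thm:main} reduces closed sets to singletons by changing the weight. We do not decide whether this can be done with the weight fixed: if \eqref{eq:unit} is solvable for every singleton in a compact space, must the space have the $E_{1,0}$-property?

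\end{document}
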